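\documentclass[3p,letterpaper]{elsarticle}
\usepackage{amssymb,amsmath}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\setJ}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fail}{\mathrm{Fail}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newproof{proof}{Proof}
\begin{document}

\title{Optimal Error Decay for Recursive Decoding of\\ Frame Permutation Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frame permutation quantization describes a unit vector in $\R^N$ by the order
of its $M$ frame coefficients. Nguyen, Goyal, and Varshney proposed decoding by
successive projections onto half-spaces. They proved that the squared error is
almost surely $o(M^{-p})$, $p<2$, for one choice of comparisons, and they
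observed in simulations that using all comparisons gives mean-squared error
(MSE) of order $M^{-4}$. We prove that their algorithm, with all comparisons and
a random frame, has MSE at most $CN^2M^{-4}$ whenever $M\ge CN$, where $C$ is an
absolute constant. No frame and no decoder can improve on this by more than a
constant factor. For fixed $N$, we also determine the order of the MSE for every
choice of comparisons. It depends only on the number $T$ of comparisons and on
the largest number $\Delta$ of them that share a coefficient. When
$\Delta=o(T)$, we find the limiting distribution of the error and the exact
constant in the $T^{-2}$ decay of the MSE.
\end{abstract}

\maketitle

\section{Introduction}
A quantized frame expansion confines a signal to a convex cell, and a decoder
that uses this fact can be much more accurate than a linear one. With uniform
scalar quantization of $M$ random frame coefficients, the optimal order of the
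mean-squared error (MSE) is $M^{-2}$. It is attained by consistent
reconstruction~\cite{PW} and by a recursion that enforces one constraint at a
time~\cite{RG,Powell}.

Nguyen, Goyal, and Varshney~\cite{NGV} introduced \emph{frame permutation
quantization} (FPQ), which records the order of the coefficients instead of
their values. An ordering contains $\binom M2$ comparisons, and the recursive
decoder of~\cite{NGV} enforces a chosen set of them, once each. The rate theorem
for this decoder~\cite[Thm.~4.3]{NGV} covers the case in which every coefficient
is compared only with the first. It gives $M^p\|x-\hat x_M\|^2\to0$ almost surely
for $p<2$. For three other choices, simulations in~\cite{NGV} showed MSE of
orders $M^{-2}$, $M^{-3}$, and $M^{-4}$, suggesting that the MSE is inversely
proportional to the square of the number of comparisons.

This paper proves these three rates, with their exact constants. When all
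comparisons are used, we show that the decoder is optimal up to an absolute
constant, jointly in the dimension $N$ and in $M$, as soon as the redundancy $M/N$
exceeds an absolute constant. We also determine exactly when the inverse-square
law holds. For $N\ge3$ it fails precisely when nearly all comparisons involve one
coefficient, which is the case treated in~\cite[Thm.~4.3]{NGV}.

The closest results outside FPQ concern \emph{independent} one-bit measurements.
With $T$ of these, error of order $N/T$ is optimal and is attained, up to
logarithmic factors, by several decoders~\cite{JLBB,MM}; see~\cite{MD} for paired
comparisons. With independent inputs, the projection rule is the on-line AdaTron,
whose large-$N$ learning curve was computed by Biehl and Riegler~\cite{BR}. These
analyses do not cover FPQ, where $\binom M2$ constraints are built from only $M$
vectors and the running estimate already depends on one of the two vectors in
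each new constraint. Partitions induced by rankings have been studied for cell
counting~\cite{Cover} and for the query complexity of active
ranking~\cite{JN,Bodini}. We know of no earlier proof of decay faster than
$M^{-2}$ for the recursive FPQ decoder.

Section~\ref{sec:preview} gives an informal preview in the plane.
Section~\ref{sec:background} describes the decoder and collects the tools that we
use. Section~\ref{sec:results} states the results, and
Section~\ref{sec:proofs} contains the longer proofs.

\section{Preview in the Plane}
\label{sec:preview}
Let $N=2$, let $x$ have angle $0$, and let $\phi_k$ have angle $\omega_k$.
Comparing coefficients $j$ and $k$ reveals on which side of the line at angle
$(\omega_j+\omega_k)/2$ the signal lies. An estimate near $x$ moves only when a
new line separates it from $x$, and it then moves onto that line. The angles of
the $T$ lines are uniform on $[0,\pi)$ and pairwise independent. One therefore
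expects the error to be about $\pi/T$ times a standard exponential variable, for
an MSE of $2\pi^2/T^2$. Theorem~\ref{thm:limit} confirms this when no coefficient
takes part in a fixed fraction of the comparisons.

Two things change when $N\ge3$. A projection removes only about a fraction $1/N$
of the error. Also, a frame vector close to $\pm x$ gives an extreme coefficient,
and comparisons with it say little. A decoder that relies on one frame vector is
exposed to this rare event, which then dominates its MSE.

\section{Background}
\label{sec:background}
The letters $C$ and $c$ denote positive constants that may change from line to
line, and $\asymp$ denotes equality up to such constants. They may depend on $N$
unless they are declared absolute.

\subsection{Recursive Decoding}
Fix a unit vector $x\in\R^N$, $N\ge2$. Let $z_0,\phi_1,\phi_2,\ldots$ be
independent and uniform on the unit sphere. By rotation invariance, nothing
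changes if $x$ is random and independent of these vectors. Fix index sets
$\setJ_k\subset\{1,\ldots,k-1\}$, which may be empty.

Algorithm~5 of~\cite{NGV} runs in \emph{stages} $k=2,\ldots,M$. Stage $k$ visits
the indexes $j\in\setJ_k$ in uniformly random order. We call each visited pair
$\{j,k\}$ a \emph{step} and number the steps $t=1,\ldots,T$, where
$T=\sum_{k\le M}|\setJ_k|$. At step $t$, the FPQ representation supplies the sign
for which $u_t=\pm(\phi_k-\phi_j)/\|\phi_k-\phi_j\|$ satisfies $\ip{x}{u_t}\ge0$,
and the decoder sets
\[
 z_t=z_{t-1}+\lambda_tu_t,\qquad \lambda_t=\max\{0,-\ip{z_{t-1}}{u_t}\}.
\]
The step is \emph{active} if $\lambda_t>0$. The output and its MSE are
\[
 \hat x_M=z_T/\|z_T\|,\qquad D=E\|x-\hat x_M\|^2 .
\]
Almost surely no $z_t$ vanishes, since that would require some $u_t$ to be
parallel to $z_0$ or orthogonal to an earlier $u_s$. The steps are the edges of a
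graph on $\{1,\ldots,M\}$, whose maximum degree we denote by $\Delta$.

Each step is a positively homogeneous, nonexpansive map that fixes $x$. It
satisfies $\ip{x}{z_t}\ge\ip{x}{z_{t-1}}$ and
$\|z_t\|^2=\|z_{t-1}\|^2-\lambda_t^2$. Let $\theta_t$ be the angle between $z_t$
and $x$. Put $r_t=\tan\theta_t$ if $\theta_t<\pi/2$, and $r_t=\infty$ otherwise.
If $r_s<\infty$, we may rescale so that $z_s=x+r_s\nu$ with a unit vector
$\nu\perp x$, and then
\begin{equation}\label{eq:decrease}
 r_t^2\le\|z_t\|^2-1=r_s^2-\sum_{s<i\le t}\lambda_i^2,\qquad t\ge s.
\end{equation}
Thus $r_t$ is nonincreasing. Moreover $\|x-\hat x_M\|\le\min\{r_T,2\}$, and when
$r_{t-1}<\infty$, step $t$ can be active only if $\ip{x}{u_t}<\sin\theta_{t-1}$.

\subsection{Differences of Frame Vectors}
Write $\phi_j=x\cos\alpha_j+w_j\sin\alpha_j$. The angle $\alpha_j\in[0,\pi]$ has
density proportional to $\sin^{N-2}\alpha$, and $w_j$ is an independent uniform
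unit vector in $x^\perp$. We call $|\alpha_j-\alpha_k|$ the \emph{gap} of
$\{j,k\}$. With
\[
 g_s(\alpha)=s\,(\sin\alpha+s)^{N-2},\qquad 0<s\le1,
\]
the probability given $\phi_j$ that the gap is at most $s$ is
$\asymp g_s(\alpha_j)$.

\begin{lemma}\label{lem:chord}
Let $u=\pm(\phi_k-\phi_j)/\|\phi_k-\phi_j\|$, with a random sign. Given $\phi_j$,
the density of $u$ with respect to the uniform distribution is proportional to
$|\ip{u}{\phi_j}|^{N-2}$, and for $0<s\le1$:
\begin{enumerate}
\item[(i)] $P(|\ip xu|\le s)\le Cg_s(\alpha_j)$;
\item[(ii)] $P(0\le\ip xu\le s,\ \ip{\nu}{u}\le-\frac12)\ge c\,g_s(\alpha_j)$ for
every unit vector $\nu\perp x$;
\item[(iii)] every cap of radius $s$ has probability at least $cs^{2N}$;
\item[(iv)] $|\ip xu|\ge\sin(|\alpha_j-\alpha_k|/2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the line through $u$ makes angle $\gamma$ with $\phi_j$, then $\phi_k$ makes
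angle $2\gamma$ with $-\phi_j$. The density is therefore proportional to
$(\sin2\gamma/\sin\gamma)^{N-2}$, as claimed. This gives (i) and (iii).

Part (ii) is clear for $N=2$. For $N\ge3$, take $u$ proportional to $s\tau x+w$,
where $\tau\in[0,1]$ and $w$ is a unit vector in $x^\perp$ with
$\ip{\nu}{w}\le-\frac34$. Then $\ip{s\tau x+w}{\phi_j}$ is a linear function of
$(\tau,w)$ whose coefficient vector has length $\asymp s+\sin\alpha_j$. By
equivalence of norms, its $L^{N-2}$ norm over these $(\tau,w)$ has the same order.

For (iv), let $\bar\alpha=(\alpha_j+\alpha_k)/2$. Then
$|\cos\alpha_j-\cos\alpha_k|=2\sin\bar\alpha\,\sin(|\alpha_j-\alpha_k|/2)$ and
$\|\phi_k-\phi_j\|\le2\sin\bar\alpha$.
\end{proof}

\subsection{Probabilistic Tools}
We use the bounded differences inequality and the following standard facts, whose
constants are absolute; see~\cite[Chs.~2--4, 8]{Vershynin}. Here $0<\eps\le1$.
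\begin{enumerate}
\item[(T1)] Suppose that trials occur at times determined by the past, and that
each succeeds with conditional probability at least $p$. The probability that at
least $n$ trials occur and fewer than $np/2$ succeed is at most $e^{-np/8}$.
\item[(T2)] If $n\ge CN/\eps^2$, then except with probability $Ce^{-c\eps^2n}$,
\[
 \Big\|\frac Nn\sum_{j\le n}\phi_j\phi_j^*-I_N\Big\|\le\eps
 \quad\mbox{and}\quad
 \Big\|\frac{\sqrt N}n\sum_{j\le n}\phi_j\Big\|\le\eps .
\]
\item[(T3)] For $n\ge Cd/\eps^2$ i.i.d.\ vectors in $\R^d$, except with
probability $Ce^{-c\eps^2n}$, every intersection of two half-spaces has empirical
frequency within $\eps$ of its probability.
\item[(T4)] For a unit vector $v$,
$P(|\ip{v}{\phi_1}|>\eps)\le2e^{-c\eps^2N}$. For large $N$, the projection of
$\sqrt N\phi_1$ onto a plane has density at most $C$, and at least $c$ on the disk
of radius $10$.
\end{enumerate}
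We also use a theorem of Brennan and Durrett~\cite{BD}, in the form given by
Bertoin and Caballero~\cite{BC} (applied there to $1/Y$).

\begin{prop}[\cite{BD,BC}]\label{prop:BC}
Let $\xi\in(0,1)$ have a density, with $\mu=-E\log\xi<\infty$, and let
$\Phi(p)=1-E\xi^p$. Let $Y$ be the Markov process with $Y_0=1$ that jumps from $y$,
at rate $y$, to $y$ times an independent copy of $\xi$. As $s\to\infty$, $sY_s$
converges in distribution to the variable $Z$ determined by
\begin{equation}\label{eq:moments}
 EZ^n=\frac{(n-1)!}{\mu\,\Phi(1)\cdots\Phi(n-1)},\qquad n=1,2,\ldots.
\end{equation}
\end{prop}

\section{Error of Recursive Decoding}
\label{sec:results}

\subsection{Exhaustive Index Sets}
Our main result concerns the decoder that uses every comparison.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, with $\setJ_k=\{1,\ldots,k-1\}$ for
every $k$,
\[
 D\le C\,\frac{N^2}{M^4}\qquad\mbox{for all $N\ge2$ and $M\ge CN$.}
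\]
\end{thm}
\begin{proof}
See Section~\ref{sec:pf-main}.
\end{proof}

The range of $M$ is optimal up to the constant: for $M\le N/2$ and uniform $x$,
even unquantized coefficients leave an MSE of at least $\frac12$. The bound itself
is optimal by the usual cell-counting argument~\cite{TV,JLBB}, which we include
for completeness.

\begin{prop}\label{prop:lower}
Let $x$ be uniform on the unit sphere. For any frame of $M\ge N$ vectors chosen
independently of $x$, and any estimate $\hat x$ computed from the order of the
coefficients,
\[
 E\|x-\hat x\|^2\ge\frac{N-1}{N+1}\cdot\frac{4(N-1)^2}{e^2M^4}.
\]
\end{prop}
\begin{proof}
Let $T=\binom M2$ and $\rho_0=(N-1)/(eT)$. The comparison hyperplanes form at most
$2\sum_{i<N}\binom{T-1}{i}\le2\rho_0^{1-N}$ cells. A ball of radius $\rho<1$
covers at most a fraction $\frac12\rho^{N-1}$ of the sphere. Hence
$P(\|x-\hat x\|\le\rho)\le(\rho/\rho_0)^{N-1}$, and integration gives
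$E\|x-\hat x\|^2\ge\rho_0^2(N-1)/(N+1)$.
\end{proof}

\subsection{Arbitrary Index Sets}
For fixed $N$, two numbers determine the order of the MSE.

\begin{thm}\label{thm:order}
Consider any index sets with $T\ge1$, and let $Q=T/(T-\Delta+T^{1/(N-1)})$. With
constants depending only on $N$,
\[
 D\asymp
 \begin{cases}
 T^{-2}, & N=2,\\
 T^{-2}\log(2+Q), & N=3,\\
 T^{-2}\,Q^{(N-3)/(N-2)}, & N\ge4.
 \end{cases}
\]
If $T\to\infty$ as $M\to\infty$, then also
$\|x-\hat x_M\|=o(T^{-1}\log^{1+\eps}T)$ almost surely, for every $\eps>0$.
\end{thm}
\begin{proof}
See Section~\ref{sec:pf-order}.
\end{proof}

For $N\ge3$ and $T\to\infty$, it follows that $D=O(T^{-2})$ if and only if
$\limsup\Delta/T<1$. For $\setJ_k=\{1\}$, the almost sure statement
contains~\cite[Thm.~4.3]{NGV}. The MSE in that case is of order $M^{-2}\log M$
for $N=3$ and $M^{-(N+1)/(N-1)}$ for $N\ge4$.

\subsection{Exact Asymptotics}
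Let $B$ be the squared length of the projection of $\phi_1$ onto a fixed plane.
Thus $B=1$ for $N=2$, and $B$ has the $\mathrm{Beta}(1,\frac{N-2}2)$ distribution
otherwise. Let $V$ be independent of $B$ and uniform on $[0,1]$. Define $\mu$,
$\Phi$, and $Z$ as in Proposition~\ref{prop:BC} with
\[
 \xi=\sqrt{1-B(1-V^2)} .
\]

\begin{thm}\label{thm:limit}
Fix $N$. Along any sequence of choices of $M$ and index sets with
$\Delta/T\to0$, the variable $T\|x-\hat x_M\|$ converges to $\pi Z$ in
distribution and with all moments. In particular,
\[
 T^2D\to\Gamma_N=\frac{\pi^2}{E[-\log\xi]\;E[1-\xi]} .
\]
\end{thm}
\begin{proof}
See Section~\ref{sec:pf-limit}.
\end{proof}

We have $\Gamma_2=2\pi^2$. Since $E[1-\xi^2]=4/(3N)$, we have
$\Gamma_N\sim(3\pi N/2)^2$ for large $N$, in agreement with the learning curve for
independent inputs~\cite{BR}. The three experiments in~\cite{NGV} are now
accounted for.

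\begin{coro}
As $M\to\infty$, $M^2D\to\Gamma_N$ for $\setJ_k=\{k-1\}$;
$M^3D\to\frac94\Gamma_N$ for sets of size $\lfloor\sqrt k\rfloor$ chosen
independently of the frame; and $M^4D\to4\Gamma_N$ for exhaustive sets.
\end{coro}
\begin{proof}
In the first case $\Delta\le2$. In the others $\Delta<M$, while
$T\sim\frac23M^{3/2}$ and $T\sim\frac12M^2$. Theorem~\ref{thm:limit} holds along
every sequence, so the convergence is uniform over the possible index sets.
\end{proof}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:order}}
\label{sec:pf-order}
We condition on the visiting orders. All that is used in this subsection is that
the steps form a fixed sequence of distinct pairs. For a set $H$ of at most two
indexes, $P_H$ denotes probability given $(\phi_v)_{v\in H}$.

\begin{lemma}\label{lem:burn}
With $b=1/(32N)$, we have $P_H(r_t>t^{-b})\le C\exp(-ct^{1/8})$.
\end{lemma}
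\begin{proof}
Assume that $t$ is large, and put $s=t^{-b}/2$. In a list of $n$ distinct pairs,
at least $\sqrt{n/2}-1$ are \emph{new}, meaning that they contain an index outside
$H$ that occurs in no earlier pair of the list. Lemma~\ref{lem:chord} applies to a
new pair conditionally on the vectors in earlier pairs.

Call step $i\le t$ a trial if it is new and $\theta_{i-1}\in[s,\pi-s]$. Let
$z=z_{i-1}/\|z_{i-1}\|$. The direction $(x-z)/\|x-z\|$ would map $z$ to $(x+z)/2$
and halve the angle. Since $\|x\pm z\|\ge cs$, any $u_i$ within $cs^2$ of this
direction gives $\theta_i\le\theta_{i-1}/2+s/8$. Call this a success. Its
conditional probability is at least $cs^{4N}\ge ct^{-1/8}$. The first success
makes the angle acute, and each later one multiplies it by at most $5/8$. So there
are at most $C\log t$ successes. By (T1), the probability of $ct^{1/4}$ or more
trials is at most $\exp(-c't^{1/8})$.

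Now list the steps that immediately precede new steps. At least $ct^{1/4}$ of them
are new within this list. By Lemma~\ref{lem:chord}(i) and (T1), except with
probability $\exp(-ct^{1/4})$, at least $ct^{1/4}$ new steps $i$ satisfy
$\ip{x}{u_{i-1}}\ge s$. For these,
$\pi-\theta_{i-1}\ge\|x+z\|\ge\ip{x+z}{u_{i-1}}\ge s$. If $r_t>t^{-b}$, then all
earlier angles exceed $s$, so all of these steps are trials.
\end{proof}

For an interval $I$ of steps and $0<\rho<\bar\rho\le1$, let
$\Fail(I,\bar\rho,\rho)$ be the event that $r\le\bar\rho$ before $I$ and $r>\rho$
after $I$. Fix a set of indexes outside $H$, called \emph{leaves}, and put
$\ell=\rho/8$. A step of $I$ is \emph{effective} if it joins a leaf $k$ to a
non-leaf, its gap is at most $\ell$, and every earlier step of $I$ containing $k$
has gap greater than $3\bar\rho$.

The next lemma removes the dependence between the estimate and the frame. By
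nonexpansiveness, it suffices to follow finitely many deterministic starting
points. For each of them, the leaf of an effective step has had no influence
before that step.

\begin{lemma}\label{lem:core}
If $X$ is the number of effective steps, then for every $n>0$,
\[
 P_H(\Fail(I,\bar\rho,\rho))\le P_H(X<n)+C(\bar\rho/\rho)^Ne^{-cn}.
\]
\end{lemma}
\begin{proof}
Take two partitions of $\R$ into cells of length $4\ell$, offset by $2\ell$. Fix
one of them, and condition on all non-leaf vectors and on the cell of $\alpha_k$
for every leaf $k$. The leaves remain independent. Discard the steps whose two
angles lie in cells more than $2\bar\rho$ apart. By Lemma~\ref{lem:chord}(iv),
they are inactive whenever $r\le\bar\rho$. \emph{Mark} a step joining a leaf $k$
to a non-leaf $j$ if the cell of $\alpha_k$ contains
$[\alpha_j-\ell,\alpha_j+\ell]$ and all earlier steps of $I$ containing $k$ were
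discarded. The marks are determined by the conditioning. Each effective step is
marked for at least one partition, so if $X\ge n$, one partition has at least
$n/2$ marks.

Suppose that this holds for the fixed partition. Run $I$ from a deterministic
point $x+y$ with $y\perp x$ and $\|y\|\le\bar\rho$. Just before a marked step, the
state, rescaled to $x+r\nu$, is independent of the leaf $\phi_k$. The event of
Lemma~\ref{lem:chord}(ii) with $s=\ell/4$ forces the gap to be at most $\ell$, and
so puts $\alpha_k$ in its cell. That cell has probability at most
$Cg_\ell(\alpha_j)$, so the event has conditional probability at least $c$. If
$r>\rho/2$, it gives $\lambda\ge r/2-\ell/4\ge r/4$, and \eqref{eq:decrease}
multiplies $r^2$ by at most $15/16$. Hence
$E[r\,1_{r>\rho/2}]\le\bar\rho e^{-cn}$ after $I$, and $r>\rho/2$ has probability
at most $2(\bar\rho/\rho)e^{-cn}$.

Take a union bound over a $(\rho/4)$-net of at most $C(\bar\rho/\rho)^{N-1}$
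values of $y$. If every net point ends with $r\le\rho/2$, then every start $x+y$
ends within $\rho/4$ of a vector with $r\le\rho/2$ and $x$-component at least $1$.
It therefore ends with $r\le(3\rho/4)/(1-\rho/4)\le\rho$.
\end{proof}

\begin{lemma}\label{lem:window}
For each integer $h\ge1$ there is $\eta_h>0$, with $\eta_1=1$, for which the
following holds. Let $|H|\le1$, and suppose that the steps of $I$ avoiding $H$
form a graph with $L$ edges and maximum degree at most $\eta_hL$. If
$1\le L'\le L$, $\rho<\bar\rho\le(L')^{-7/8}$, and $K=L'\rho$, then
\[
 P_H(\Fail(I,\bar\rho,\rho))\le
 C_h\big[K^{-h/4}+(\bar\rho/\rho)^N\exp(-c_h\sqrt K)\big].
\]
\end{lemma}
\begin{proof}
We may assume that $K$, and hence $L'$, is large.

\emph{Choice of leaves.} Call an edge of this graph \emph{early} if, for one of
its endpoints, it is among the first $11\sqrt{L'}$ steps of $I$ containing that
endpoint. Fix one such endpoint for each early edge. If $S$ is a set of at most
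$\sqrt{L'}-1$ vertices and at least $L'/2$ edges avoid $S$, then at least $L'/3$
early edges avoid $S$. Indeed, among the first $\lceil L'/2\rceil$ edges avoiding
$S$, at most $\sqrt{L'}/5$ vertices have degree above $10\sqrt{L'}$. At most
$L'/50$ edges join two such vertices, and all the others are early.

We select $\lceil L'/4\rceil$ early edges. For $h=1$, any selection will do. For
$h>1$, take $\eps=\eps(h)$ small and $\eta_h=\eps/2$, and select greedily while
keeping all degrees at most $\lceil\eps L'\rceil$. The set $S$ of saturated
vertices has at most $1/\eps$ elements, so at least $L/2$ edges avoid it, and the
selection can always continue.

Give each vertex outside $H$ an independent uniform color in $\{1,\ldots,h\}$, and
independently make it a leaf with probability $\frac12$. Let $E_a$ consist of the
selected edges with both ends of color $a$ whose fixed endpoint is a leaf and
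whose other endpoint is not. Then $|E_a|$ has mean at least $L'/(16h^2)$ and, for
$h>1$, variance at most $C\eps(L')^2$. So we can fix colors and leaves such that
$|E_a|\ge c_hL'$ for every $a$.

\emph{Small gaps.} Let $U_j=F(\alpha_j)$, where $F$ is the distribution function
of $\alpha_j$, and let $\delta=K^{-1/2}$. The events that $U_j$ and $U_k$ are
within $\delta\ell/2$ modulo $1$, for $\{j,k\}\in E_a$, are pairwise independent.
Their number has mean $m=|E_a|\delta\ell\ge c_h\sqrt K$ and variance at most $m$.
The expected number of them for which the non-leaf has
$U_j\notin[2\delta,1-2\delta]$ is $4\delta m$. Each of the others gives a gap of
at most $\ell$, because $F'\ge\delta/2$ wherever $\delta\le F\le1-\delta$. Thus,
except with probability $C_hK^{-1/2}$, the set $E_a$ has at least $c_h\sqrt K$
edges of gap at most $\ell$. Different colors are independent, so this fails for
$h/2$ or more colors with probability at most $C_hK^{-h/4}$.

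\emph{Interference.} Call color $a$ \emph{spoiled} if there are an edge
$\{j_a,k_a\}\in E_a$ with leaf $k_a$ and an earlier step $\{i_a,k_a\}$ of $I$, both
of gap at most $3\bar\rho$. Each color has at most $C(L')^{3/2}$ candidate
triples. Suppose that at least $h/2$ colors are spoiled, and choose a triple for
each. Draw an arrow $a\to a'$ if $i_a\in\{j_{a'},k_{a'}\}$. There are no loops and
all out-degrees are at most one, so deleting one color from each cycle leaves at
least half of these colors. Hence some $q=\lceil h/4\rceil$ of the triples have
$2q$ distinct edges forming a forest. The angles have bounded density and
$|H|\le1$, so a given forest has all gaps at most $3\bar\rho$ with
$P_H$-probability at most $(C\bar\rho)^{2q}$. Since $K\le(L')^{1/8}$, the total
probability is at most $C_h((L')^{3/2}\bar\rho^2)^q\le C_hK^{-h/2}$.

Outside these two events, some unspoiled color supplies $c_h\sqrt K$ effective
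steps. Apply Lemma~\ref{lem:core}.
\end{proof}

The next two lemmas treat graphs without and with a vertex of large degree.

\begin{lemma}\label{lem:spread}
For each $p\ge1$ there is $\eta=\eta(p,N)>0$ for which the following holds. Let
$|H|\le1$, and suppose that those of the first $t$ steps that avoid $H$ form a
graph with $L$ edges and maximum degree at most $\eta L$. Then
$P_H(r_t>\rho)\le C_p(L\rho)^{-p}$ for $0<\rho\le1$.
\end{lemma}
\begin{proof}
Measure the length of an interval by its number of steps avoiding $H$. We may
assume that $y=L\rho$ is large. We first show, with no assumption on degrees, that
\begin{equation}\label{eq:crude}
 P_H(r_t>\rho)\le C(L\rho)^{-c_1},\qquad c_1=b/28.
\end{equation}
By Lemma~\ref{lem:burn}, $r\le(L/2)^{-b}$ after the first half, except with
probability $C\exp(-cL^{1/8})$. For each $i\ge0$ with
$\rho_i=2^i\rho<(L/2)^{-b}$, let $L_i=\min\{2^{-i/2}L/10,\,(2\rho_i)^{-8/7}\}$.
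Place disjoint intervals $I_i$ of lengths $\lceil L_i\rceil$ in the second half,
in decreasing order of $i$. Lemma~\ref{lem:window} with $h=1$ gives
\[
 \sum_iP_H(\Fail(I_i,2\rho_i,\rho_i))\le C\sum_i(L_i\rho_i)^{-1/4}
 \le Cy^{-1/4}+CL^{-b/28},
\]
which proves \eqref{eq:crude}.

Now choose $J$ such that $\gamma_0=0.9\cdot1.1^{-J}<b$, and let
$\gamma_i=1.1^i\gamma_0$. Split the steps into intervals $I_0,\ldots,I_{J+1}$ of
nearly equal lengths. Take $h$ large and then $\eta$ small, so that
Lemma~\ref{lem:window} applies to each interval. Lemma~\ref{lem:burn} gives
$r\le L^{-\gamma_0}$ after $I_0$, except with probability $C_pL^{-p}$. For
$1\le i\le J$, apply Lemma~\ref{lem:window} to
$\Fail(I_i,L^{-\gamma_{i-1}},L^{-\gamma_i})$ with
$L'=L^{8\gamma_{i-1}/7}\le L^{0.94}$, so that $K\ge L^{3\gamma_0/70}$. We obtain
$r\le L^{-0.9}$ after $I_J$, except with probability $C_pL^{-p}$. This settles the
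case $\rho\ge L^{-0.9}$.

Otherwise, let $\bar\rho=\min\{L^{-0.9},\,y^{p/c_1}/L\}$. By the last bound and
\eqref{eq:crude}, $r\le\bar\rho$ after $I_J$, except with probability $C_py^{-p}$.
Lemma~\ref{lem:window}, with $L'$ the length of $I_{J+1}$, bounds the probability
of $\Fail(I_{J+1},\bar\rho,\rho)$ by $C_py^{-p}$.
\end{proof}

\begin{lemma}\label{lem:star}
Let $v\in H$. Suppose that, in the graph of the first $t$ steps, $v$ has at least
$n$ neighbors outside $H$ of degree at most $d$. Then, for $p\ge1$ and
$0<\rho\le1$,
\[
 P_H(r_t>\rho)\le C_{d,p}\,\big(1+n\,g_\rho(\alpha_v)\big)^{-p}.
\]
\end{lemma}
\begin{proof}
Constants here may depend on $d$, and we may assume that $y=ng_\rho(\alpha_v)$ is
large. As leaves, take at least $n/(d+1)$ of these neighbors, no two adjacent.
After half of the steps joining $v$ to a leaf, Lemma~\ref{lem:burn} gives
$r\le\frac12$, except with probability $C\exp(-cy^{1/8})$. For each $i\ge0$ with
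$\rho_i=2^i\rho\le\frac12$, choose a later interval $I_i$ containing at least
$c2^{-i/2}n$ such steps. Take these intervals disjoint and in decreasing order
of $i$.

Condition on all non-leaves, and consider a leaf $k$ joined to $v$ in $I_i$. List
its neighbors in $I_i$ in order of appearance. Starting from $v$, move to an
earlier neighbor whose angle is within $8\rho_i$ of the current one, for as long
as this is possible. We stop at some $j$ with $|\alpha_j-\alpha_v|\le8d\rho_i$. If
$|\alpha_k-\alpha_j|\le\rho_i/8$, then $\{j,k\}$ is effective for
$(I_i,2\rho_i,\rho_i)$. This has probability at least
$cg_{\rho_i}(\alpha_v)\ge c2^ig_\rho(\alpha_v)$, independently over the leaves. By
(T1) and Lemma~\ref{lem:core},
$P_H(\Fail(I_i,2\rho_i,\rho_i))\le C\exp(-c2^{i/2}y)$. Sum over $i$.
\end{proof}

\begin{proof}[Theorem~\ref{thm:order}]
Let $|H|\le1$, and let $L$ of the first $t$ steps avoid $H$. We claim that
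\begin{equation}\label{eq:tail}
 P_H(r_t>\rho)\le C/(L\rho),\qquad 0<\rho\le1.
\end{equation}
If these $L$ edges have maximum degree at most $\eta L$, this is
Lemma~\ref{lem:spread}. Otherwise some $v'\notin H$ lies in more than $\eta L$ of
them. At most $\eta L/2$ vertices lie in more than $4/\eta$ of them, so
Lemma~\ref{lem:star} applies to $v'$ and $H\cup\{v'\}$ with $n=\eta L/2$ and
$d=4/\eta+1$. Since $E\sin^{2-N}\alpha_{v'}<\infty$, \eqref{eq:tail} follows. The
almost sure statement follows from \eqref{eq:tail} with $H=\emptyset$, the
Borel--Cantelli lemma along $t=2^i$, and the monotonicity of $r_t$.

Let $v$ have degree $\Delta$. Put $R=T-\Delta$ and
$s=\min\{\alpha_v,\pi-\alpha_v\}$; the density of $s$ on $[0,\pi/2]$ is
$\asymp s^{N-2}$. For $N\ge3$, let
\[
 a=\max\{(R/T)^{1/(N-2)},\,T^{-1/(N-1)}\}\le1 .
\]
Then $a^{2-N}\asymp Q$, so we must show that
\begin{equation}\label{eq:integral}
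 D\asymp T^{-2}\int_a^{\pi/2}s^{2-N}\,ds .
\end{equation}

\emph{Lower bound.} The output either equals $z_0$ or is orthogonal to the last
active $u_t$, in which case $\|x-\hat x_M\|\ge\ip{x}{u_t}$. By
Lemma~\ref{lem:chord}(i),
\begin{equation}\label{eq:small}
 P(\|x-\hat x_M\|\le\rho\mid\phi_v)\le C\rho\,\big(1+R+T(s+\rho)^{N-2}\big).
\end{equation}
For $s\ge a$ and $\rho=c/(Ts^{N-2})$ with $c$ small, we have $\rho\le s$, and the
right side is at most $\frac12$. Integrating $\rho^2/2$ over $s\ge a$ gives the
lower bound in \eqref{eq:integral}. For $N=2$, take $\rho=c/T$.

\emph{Upper bound.} We use $D\le8\int_0^1\rho\,P(r_T>\rho)\,d\rho$ and its
conditional version. If $\Delta\le\eta(3,N)T$, Lemma~\ref{lem:spread} gives
$D\le CT^{-2}$, which suffices. Otherwise Lemma~\ref{lem:star} applies to $v$ with
$n\ge cT$, as above. It gives
\begin{equation}\label{eq:hub}
 P(r_T>\rho\mid\phi_v)\le C(1+\rho/\rho_*)^{-3N},\qquad
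 \rho_*=\min\{T^{-1}s^{2-N},\,T^{-1/(N-1)}\}.
\end{equation}
So the conditional MSE is at most $C\rho_*^2$. This settles $N=2$. For $N\ge3$, it
bounds the contribution of $s\ge a$ by the right side of \eqref{eq:integral}.

It remains to bound the contribution of $s<a$ by $CT^{-2}a^{3-N}$. If
$a=T^{-1/(N-1)}$, that contribution is at most $Ca^{N-1}a^2=CT^{-2}a^{3-N}$.
Otherwise $R=Ta^{N-2}$. Take the geometric mean of \eqref{eq:tail} for $H=\{v\}$
and \eqref{eq:hub}, with weights $\gamma=1-1/N$ and $1/N$. This bounds the
conditional MSE by $CR^{-\gamma}\rho_*^{2-\gamma}$. The contribution is then at
most
\[
 CT^{-2}a^{-\gamma(N-2)}\int_0^as^{-(N-2)/N}\,ds\le CT^{-2}a^{3-N}.
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}
\label{sec:pf-limit}
Near $x$, the comparison hyperplanes arrive approximately as a Poisson process, as
is familiar for rare events indexed by pairs~\cite{SB}. We need this conditionally
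on the running estimate, so we compare directly with the generator
\[
 \mathcal Lf(y)=y\,\big(Ef(\xi y)-f(y)\big)
\]
of the process $Y$. For each $K$, it is a bounded operator on $C[0,K]$.

First consider one step with a uniform direction $u$, applied to a unit vector $z$
at a small angle $\theta$ from $x$. It is active with probability $\theta/\pi$.
Given that it is, $\ip xu=\sqrt B\sin(V\theta)$ and
$\lambda=\sqrt B\sin((1-V)\theta)$, with $B$ and $V$ as in
Section~\ref{sec:results}. The new angle satisfies
$\cos\theta'=(\cos\theta+\lambda\ip xu)/\sqrt{1-\lambda^2}$, so
\begin{equation}\label{eq:onestep}
 (\theta')^2=\theta^2\xi^2+O(\theta^4).
\end{equation}

Fix a small $\eps>0$, a large $K$, and an integer $n\ge K$. Let
$\delta=(1-\eps)/n$. Each stage has at most $\Delta=o(T)$ steps, so there are ends
of stages $t_0<\cdots<t_n=T$ with $t_i/T\to\eps+i\delta$. Let
$y_i=T\theta_{t_i}/\pi$ and $\mathcal A=\{\eps^{-1/2}\le y_0\le K\}$. By
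\eqref{eq:tail} and \eqref{eq:small} at time $t_0$,
\begin{equation}\label{eq:A}
 \limsup P(\mathcal A^c)\le C\sqrt\eps+C/(\eps K).
\end{equation}
On $\mathcal A$, every $y_i$ is at most $K$. We claim that for $f\in C[0,K]$,
\begin{equation}\label{eq:block}
 E[1_{\mathcal A}f(y_{i+1})]=E[1_{\mathcal A}(f+\delta\mathcal Lf)(y_i)]
 +O(\delta^2K^2\|f\|_\infty)+o(1).
\end{equation}

Let $X$ count the steps $t\in(t_i,t_{i+1}]$ with $\ip{x}{u_t}\le\pi K/T$. On
$\mathcal A$, only these can be active. Of two distinct pairs, each has an index
not in the other, so Lemma~\ref{lem:chord}(i) gives $E[X(X-1)]\le C\delta^2K^2$.
Up to the error allowed in \eqref{eq:block}, we may therefore replace
$f(y_{i+1})-f(y_i)$ by the sum of the changes that the individual steps would
cause if each were applied to $z_{t_i}$. The two quantities agree when $X\le1$.

Let $t_i$ be the end of stage $m$, and condition on $z_0,\phi_1,\ldots,\phi_m$. By
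Lemma~\ref{lem:chord}, the conditional densities of the directions in the block
add up to
\[
 W(u)=d_0+\sum_{j\le m}d_j\,c_N|\ip{u}{\phi_j}|^{N-2}.
\]
Here $c_N$ is the normalizing constant, $d_j\le\Delta$ counts the steps of the
block that contain $j$, and $d_0$ counts those with both indexes above $m$. For
each $u$, $W(u)/T$ has mean $\delta+o(1)$ and variance at most $C\Delta/T$. It is
also $C$-Lipschitz in $u$. Hence $E\sup_u|W(u)/T-\delta|\to0$. The directions that
are active for $z_{t_i}$ have measure $y_i/T\le K/T$, so replacing $W$ by
$\delta T$ costs $o(1)$. Now \eqref{eq:onestep} and the uniform continuity of $f$
give \eqref{eq:block}.

The operator $I+\delta\mathcal L$ has norm one. Iterate \eqref{eq:block}, pass to
the limit in $T$, and then let $n\to\infty$. For bounded continuous $f$, this
gives
\[
 E[1_{\mathcal A}f(T\theta_T/\pi)]
 =E[1_{\mathcal A}(e^{(1-\eps)\mathcal L}f)(y_0)]+o(1).
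\]
By scaling, $(e^{(1-\eps)\mathcal L}f)(y)=Ef(yY_{(1-\eps)y})$. By
Proposition~\ref{prop:BC}, this tends to $Ef(Z)$ as $\eps\to0$, uniformly over
$y\ge\eps^{-1/2}$. Letting $K\to\infty$ and then $\eps\to0$ in \eqref{eq:A} shows
that $T\theta_T\to\pi Z$ in distribution. The same holds for
$T\|x-\hat x_M\|=2T\sin(\theta_T/2)$. Finally, Lemma~\ref{lem:spread} eventually
applies for each $p$, so all moments are bounded and hence converge.

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:pf-main}
Exhaustive sets have $Q\le3$ for $M\ge3$, so Theorem~\ref{thm:order} covers any
bounded range of $N$. We may thus assume that $N$ exceeds a large absolute
constant. \emph{All constants in this subsection are absolute.}

Let $r^{(k)}$ be the value of $r$ after stage $k$, and let $\F_k$ be the history
through that stage. When $r=r^{(k-1)}<\infty$, we rescale the state at the start
of stage $k$ to $x+r\nu$ and write
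\[
 A_j=\sqrt N\ip{x}{\phi_j},\qquad B_j=\sqrt N\ip{\nu}{\phi_j}.
\]
Since $\nu$ depends on the earlier frame vectors, the estimates below are made
uniform in $\nu$. Three lemmas treat three phases: reaching $r\le C$, reaching
$r\le C/N$ within $O(N)$ stages, and the subsequent decay.

\begin{lemma}\label{lem:escape}
There are an integer $\kappa_0$ and a constant $C_0\ge2$ such that
$P(r^{(2\kappa_0N)}>C_0)\le e^{-cN}$, and $P(r^{(m)}>C_0)\le C\exp(-cm^{1/3})$ for
$m\ge N^6$.
\end{lemma}
\begin{proof}
The idea is that a negative $x$-component decays faster than the norm of the
state. We choose a large integer $s$, then a small $\eps$, and then a large
$\kappa_0$. Put $t_1=(s+1)N$ and $n=\kappa_0N$.

By (T4), there is $c_0>0$ such that, for every unit vector $z$ with
$\ip xz\le\frac12$, each of the two sets
\begin{equation}\label{eq:wedge}
 \{\phi:\ \pm\sqrt N\ip{x}{\phi}\ge1,\ \mp\sqrt N\ip{z}{\phi}\ge1\}
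\end{equation}
has probability at least $2c_0$. Call a set of $n$ indexes \emph{good} if
$|\ip{\phi_i}{\phi_j}|\le\eps^3$ for distinct members, and if every subset that
omits at most $t_1$ members satisfies the two bounds in (T2) and gives frequency
at least $c_0$ to all the sets \eqref{eq:wedge}. There are at most
$(en/t_1)^{t_1}$ such subsets. For large $\kappa_0$, (T2)--(T4) therefore show that
a fixed set is good except with probability $e^{-cN}$.

The \emph{pool} of a stage $k>n$ is the set of the first $n$ indexes that it
visits. We claim that, given $\F_{k-1}$ and a good pool, $r^{(k)}\le C_0$ with
probability at least $c$.

Number the states within this stage $z_0,z_1,\ldots$, scaled so that $\|z_0\|=1$.
By (T4), with probability at least $c\eps^2$, both $|\ip{x}{\phi_k}|$ and
$|\ip{z_0}{\phi_k}|$ are at most $\eps/\sqrt N$, and
$\big|\|\phi_j-\phi_k\|^2-2\big|\le\eps$ throughout the pool. Fix such a $\phi_k$.
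Only the order remains random: at time $t$, the next index $j$ is uniform on the
unvisited part of the pool. Let $E_t$ denote the average over $j$, and put
\[
 \psi=\phi_j-\phi_k,\qquad\tau_t=\ip{z_t}{\phi_k},\qquad\beta_t=\ip{z_t}{\phi_j}.
\]
An active step gives $\tau_{t+1}=(\tau_t+\beta_t)/2$. In all cases,
\[
 G_t:=\ip{x}{z_{t+1}-z_t}=\max\{0,-\ip{x}{\psi}\ip{z_t}{\psi}\}/\|\psi\|^2 .
\]
Let $\mathcal S_t$ be the event that $\ip{x}{z_i}\le\|z_i\|/2$ for all $i\le t$. If
$P(\mathcal S_{t_1}^c)\ge\eps$, the claim holds, so assume the contrary. In
\eqref{eq:drift1}--\eqref{eq:norm}, the constants do not depend on $s$, $\eps$, or
$\kappa_0$.

\emph{The $x$-component.} On $\mathcal S_t$, use \eqref{eq:wedge} for
$z_t/\|z_t\|$, with the upper signs if $\tau_t\ge0$ and the lower signs otherwise.
With probability at least $c_0$, the step is active and $G_t\ge\|z_t\|/(3N)$.
Hence, on $\mathcal S_t$,
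\begin{equation}\label{eq:drift1}
 E_tG_t\ge\frac{c_0\|z_t\|}{3N},\qquad
 E_t\tau_{t+1}^2\le\Big(1-\frac{c_0}2\Big)\tau_t^2+\frac1N .
\end{equation}
The second inequality gives $E[\tau_t^21_{\mathcal S_t}]\le C/N$. Also
$G_t\ge-\ip{x}{\psi}\ip{z_t}{\psi}/(2+\eps)$. Expanding this product and using the
bounds in (T2) gives
\begin{equation}\label{eq:drift2}
 E_tG_t\ge-\frac{\ip{x}{z_t}}{2N}
 -C\eps\Big(\frac1N+\frac{|\tau_t|}{\sqrt N}\Big)1_{\mathcal S_t}.
\end{equation}
Off $\mathcal S_t$, this holds because $\ip{x}{z_t}>0$. Use \eqref{eq:drift2} for
$sN$ steps and then \eqref{eq:drift1} for $N$ steps. Since $\|z_t\|$ is
nonincreasing,
\begin{equation}\label{eq:mean}
 E\ip{x}{z_{t_1}}\ge-e^{-s/2}-C\eps+\frac{c_0}3E\|z_{t_1}\| .
\end{equation}

\emph{The norm.} Let $W_t=\|z_t\|^2-\frac43\tau_t^2+2\eps^2$. At an active step,
\[
 W_t-W_{t+1}=\frac{(\tau_t-\beta_t)^2}{\|\psi\|^2}
 +\frac{(\tau_t+\beta_t)^2}{3}-\frac43\tau_t^2 .
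\]
For $\|\psi\|^2=2$, the right side equals
$\frac89\beta_t^2-\frac12(\tau_t+\beta_t/3)^2$. For small $\eps$, we therefore have
$W_t-W_{t+1}\le0.9\beta_t^2$ at every step.

Put $\hat\beta_t=\beta_t/\|z_t\|$. Since $E_t\hat\beta_t^2\le1.01/N$, Markov's
inequality gives $\sum_{t<t_1}\hat\beta_t^2\le1.05(s+1)$ with probability at least
$0.03$. If $q$ pool vectors have inner product exceeding $\eps$ in absolute value
with one unit vector, their Gram matrix shows that $q\eps^2\le1+q\eps^3$, so
$q\le2/\eps^2$. Thus some $|\hat\beta_t|$ exceeds $\eps$ with probability at most
$2t_1/(\eps^2(n-t_1))\le0.01$. When none does, $|\tau_t|\le\eps$ throughout, so
$W_t\ge\|z_t\|^2$ and $W_{t+1}\ge W_t(1-0.9\hat\beta_t^2)$. With probability at
least $0.02$, then, $W_{t_1}\ge e^{-0.96(s+1)}$. It follows that
\begin{equation}\label{eq:norm}
 E\|z_{t_1}\|\ge0.02\,\big(e^{-0.48(s+1)}-2\eps\big).
\end{equation}
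Because $0.48<\frac12$, we can choose $s$ and then $\eps$ so that the right side of
\eqref{eq:mean} is at least a constant $c'>0$. Since $\|z_{t_1}\|\le1$, we then have
$\ip{x}{z_{t_1}}\ge c'/2$, and so $r^{(k)}\le2/c'$, with probability at least
$c'/2$. This proves the claim.

\emph{Counting good pools.} Except with probability $e^{-cN}$, all pools of the
stages $n<k\le2n$ are good. The first assertion now follows from (T1). For
$m\ge N^6$, go through the stages $m/2<k\le m$, and select a stage if its pool is
disjoint from those already selected, until $q=\lceil m^{1/3}\rceil$ are selected.
A stage is rejected with conditional probability at most $Cn^2q/m\le\frac12$. So
$q$ stages are selected, except with probability $e^{-cm}$. The selection is
independent of the frame, and disjoint pools are good independently. Two further
applications of (T1) give the second assertion.
\end{proof}

In the second phase, counting one projection per stage would require $N\log N$
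stages. We show that a stage makes many useful projections.

\begin{lemma}\label{lem:fast}
For every sufficiently large fixed integer $\kappa_1$, there are $C$ and $c$ such
that $P(r^{(2\kappa_1N)}>C/N)\le e^{-cN}$.
\end{lemma}
\begin{proof}
Take $\kappa_1\ge2\kappa_0$ and $\kappa_1N<k\le2\kappa_1N$. We find a constant
$C_1$ and an event in $\F_{k-1}$, of probability at least $1-e^{-cN}$, on which
\begin{equation}\label{eq:fast}
 P\big((r^{(k)})^2\le r^2-cr^3\mid\F_{k-1}\big)\ge c
 \qquad\mbox{whenever }C_1/N\le r=r^{(k-1)}\le C_0 .
\end{equation}
Each such success increases $1/r$ by at least $c/2$. The lemma then follows from
Lemma~\ref{lem:escape} and (T1).

\emph{The event.} Let $h\in[1/k,1/10]$ be a power of two. In $[0,1]$, take
$\lfloor1/(3h)\rfloor$ disjoint triples of consecutive intervals of length $h$. In
each triple, match indexes $i<k$ with $A_i$ in the left interval to indexes $j<k$
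with $A_j$ in the right interval. Form as many disjoint pairs as possible, up to
$\lceil kh\rceil$ per triple, using only the values $A_1,\ldots,A_{k-1}$. The
expected total is at least $ck$, and changing one value changes the total by at
most two. So there are at least $ck$ pairs, except with probability $e^{-ck}$.

Call a pair $(i,j)$ an \emph{inversion} if $B_i\ge2$ and $B_j\le-2$. This holds if
$\sqrt N\ip{\nu}{w_i}\ge3$ and $\sqrt N\ip{\nu}{w_j}\le-3$. Given
$A_1,\ldots,A_{k-1}$, the vectors $(w_i,w_j)\in\R^{2N}$ are i.i.d. By (T3) and
(T4), if $\kappa_1$ is large, then except with probability $e^{-ck}$ there are at
least $ck$ inversions for every $\nu$. Our event is that this holds for all
$O(\log k)$ values of $h$, and that
\begin{equation}\label{eq:bessel}
 \sum_{j<k}\phi_j\phi_j^*\le(2k/N)I_N .
\end{equation}

\emph{The new vector.} Choose $h$ with $r/(20C_0)<h\le r/(10C_0)$. Then $3h\le r$,
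and $kh$ is large if $C_1$ is large. At least $c/h$ triples contain at least $ckh$
inversions each. With probability at least $c$, $A_k$ falls in the middle interval
of one of them. Given such a value of $A_k$, we have
$E[N\ip{\phi_k}{v}^2]\le2\|v\|^2$ for each fixed $v$. By Markov's inequality and
(T4), with probability at least $\frac12$ we then have $|B_k|\le C$,
$\|\phi_k-\phi_j\|\ge1$ for all $j<k$, and a family of $q\ge ckh$ inversions with
\[
 A_i<A_k<A_j,\qquad\sqrt N\,|\ip{\phi_k}{\phi_i-\phi_j}|\le C .
\]
Fix such a $\phi_k$. Each of these inversions satisfies
$\sqrt N\ip{x+r\nu}{\phi_i-\phi_j}\ge4r-3h\ge3r$.

\emph{The stage.} Let $\Lambda$ be the running sum of $\lambda^2$ in the stage.
Suppose that $\Lambda\le\eps hr^2$, where $\eps$ is a small constant. The state is
\[
 z=x+r\nu+\sigma\phi_k-\zeta,\qquad\zeta=\sum_{j<k}\sigma_j\phi_j,\qquad
 \sum_{j<k}\sigma_j^2\le\Lambda .
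\]
By \eqref{eq:bessel}, $\|\zeta\|^2\le C\eps hr^2$. Nonexpansiveness gives
$\|z-x\|\le r$, so $\|r\nu+\sigma\phi_k\|\le r(1+C\sqrt\eps)$. Since $|B_k|\le C$,
it follows that $|\sigma|\le Cr(\eps^{1/4}+N^{-1/2})$. Thus the term
$\sigma\phi_k$ changes $\sqrt N\ip{z}{\phi_i-\phi_j}$ by at most $r$. By
\eqref{eq:bessel} again, $\zeta$ changes it by more than $r$ for at most
$4k\|\zeta\|^2/r^2\le q/4$ of the inversions. For each of the others,
\[
 \ip{z}{\phi_i-\phi_k}+\ip{z}{\phi_k-\phi_j}\ge r/\sqrt N .
\]
Both terms are negative when $z$ is replaced by $x$. So one of $i$ and $j$, if
visited next, gives $\lambda\ge r/(4\sqrt N)$.

Consider the first $\lfloor k/100\rfloor$ steps. With probability at least $0.9$,
they touch at most $q/4$ of the inversions. As long as at most $q/4$ have been
touched and $\Lambda\le\eps hr^2$, the next step has $\lambda\ge r/(4\sqrt N)$ with
conditional probability at least $q/(2k)$. Since $q$ is large, (T1) shows that with
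probability at least $0.8$ the stage ends with
$\Lambda\ge\min\{\eps hr^2,\,cqr^2/N\}\ge cr^3$. Now \eqref{eq:decrease} gives
\eqref{eq:fast}.
\end{proof}

\begin{lemma}\label{lem:slow}
There is $c_2>0$ such that, for each $k\ge CN$, on an event
$\mathcal G_k\in\F_{k-1}$ of probability at least $1-Ce^{-ck}$,
\[
 E\big[(r^{(k)})^2\mid\F_{k-1}\big]\le r^2\Big(1-\frac{c_2}{N}\min\{1,kr\}\Big)
 \qquad\mbox{whenever }r=r^{(k-1)}<\infty .
\]
\end{lemma}
\begin{proof}
Let $\mathcal G_k$ be the event that \eqref{eq:bessel} holds and that at least $ck$
of the intervals $[2l/k,(2l+1)/k)\subset[0,1]$, $l\in\mathbb Z$, contain some $A_i$
with $i<k$. Its probability is as stated, by (T2), (T4), and bounded differences.
Form a set $S$ by choosing one index from each occupied interval.

Let $r'=\min\{r,1\}$. For $i\in S$, let $\sigma_i=\pm1$ be the sign of $B_i$, and
define the event
\[
 \mathcal E_i=\{0<\sigma_i(A_k-A_i)\le r',\ \ 2\le-\sigma_iB_k\le3\}.
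\]
It has conditional probability $\asymp r'$. On $\mathcal E_i$, we have
$\sigma_i\sqrt N\ip{x+r\nu}{\phi_k-\phi_i}\le-r$, so the state $x+r\nu$ violates
constraint $i$ with $\lambda\ge r/(2\sqrt N)$. Let $U$ count the events
$\mathcal E_i$ that occur, and let $U'\ge U$ count all the constraints of the stage
that this state violates. The first active step is uniform among the latter. By
\eqref{eq:decrease}, the expected decrease of $r^2$ is at least
$E[U/U']\,r^2/(4N)$, where $0/0=0$.

We have $EU\ge ckr'$. If $\mathcal E_i$ occurs and constraint $j$ is violated, then
$|A_k-A_j|\le r|B_k-B_j|$, and hence $|A_i-A_j|\le r(4+|B_j|)$. For each $j$, at
most $\min\{k,\,1+2kr(4+|B_j|)\}$ indexes $i\in S$ satisfy this. By
\eqref{eq:bessel}, $\sum_{j<k}|B_j|\le2k$, so $E[UU']\le Ckr'(1+kr')$. The
Cauchy--Schwarz inequality now gives
\[
 E[U/U']\ge(EU)^2/E[UU']\ge c\min\{1,kr\}.
\]
\end{proof}

\begin{proof}[Theorem~\ref{thm:main}]
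Fix $\kappa_1\ge8/c_2$ large enough for Lemma~\ref{lem:fast}, and for
Lemma~\ref{lem:slow} to apply when $k\ge\kappa_1N$. Let $M\ge2\kappa_1N$, and set
\[
 (m,\bar r)=
 \begin{cases}
 (2\kappa_1N,\ C/N), & M\le N^{12},\\
 (\lceil\sqrt M\rceil,\ C_0), & M>N^{12},
 \end{cases}
\]
with $C$ from Lemma~\ref{lem:fast}. Let $\mathcal H_k$ be the event that
$r^{(m)}\le\bar r$ and $\mathcal G_{m+1},\ldots,\mathcal G_k$ all hold. In both
cases, Lemmas~\ref{lem:escape}--\ref{lem:slow} give
$P(\mathcal H_M^c)\le CM^{-4}$.

Put $f_k=E[(r^{(k)})^21_{\mathcal H_k}]$. For $k>m$, let $\omega=8N/(c_2k)\le1$. If
$r^{(k-1)}\ge\omega/k$, the factor in Lemma~\ref{lem:slow} is at most $1-8/k$.
Otherwise we use only $r^{(k)}\le r^{(k-1)}<\omega/k$. Thus
\[
 f_k\le\Big(1-\frac8k\Big)f_{k-1}+\frac8k\cdot\frac{\omega^2}{k^2}
 \le\Big(1-\frac8k\Big)f_{k-1}+\frac{CN^2}{k^5}.
\]
Iterating gives
\[
 f_M\le C\Big(\frac mM\Big)^8\bar r^{\,2}+\frac{CN^2}{M^8}\sum_{k\le M}k^3
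 \le\frac{CN^2}{M^4}
\]
for either choice of $(m,\bar r)$. Finally,
$D\le f_M+4P(\mathcal H_M^c)\le CN^2/M^4$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{PW} A. M. Powell, J. T. Whitehouse, Error bounds for consistent
reconstruction: random polytopes and coverage processes, Found. Comput. Math. 16
(2016) 395--423.
\bibitem{RG} S. Rangan, V. K. Goyal, Recursive consistent estimation with bounded
noise, IEEE Trans. Inform. Theory 47 (2001) 457--464.
\bibitem{Powell} A. M. Powell, Mean squared error bounds for the Rangan--Goyal soft
thresholding algorithm, Appl. Comput. Harmon. Anal. 29 (2010) 251--271.
\bibitem{NGV} H. Q. Nguyen, V. K. Goyal, L. R. Varshney, Frame permutation
quantization, Appl. Comput. Harmon. Anal. 31 (2011) 74--97; arXiv:0909.1599.
\bibitem{JLBB} L. Jacques, J. N. Laska, P. T. Boufounos, R. G. Baraniuk, Robust
1-bit compressive sensing via binary stable embeddings of sparse vectors, IEEE
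Trans. Inform. Theory 59 (2013) 2082--2102.
\bibitem{MM} N. Matsumoto, A. Mazumdar, Binary iterative hard thresholding converges
with optimal number of measurements for 1-bit compressed sensing, arXiv:2207.03427.
\bibitem{MD} A. K. Massimino, M. A. Davenport, As you like it: Localization via
paired comparisons, arXiv:1802.10489.
\bibitem{BR} M. Biehl, P. Riegler, On-line learning with a perceptron, Europhys.
Lett. 28 (1994) 525--530.
\bibitem{Cover} T. M. Cover, The number of linearly inducible orderings of points in
$d$-space, SIAM J. Appl. Math. 15 (1967) 434--439.
\bibitem{JN} K. G. Jamieson, R. D. Nowak, Active ranking using pairwise comparisons,
arXiv:1109.3701.
\bibitem{Bodini} O. Bodini, The active ranking algorithm of Jamieson and Nowak:
exact constant, Poisson zero cells, and the refutation of the $O(d\log n)$ bound,
arXiv:2612.05600.
\bibitem{Vershynin} R. Vershynin, High-Dimensional Probability, Cambridge University
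Press, 2018.
\bibitem{BD} M. D. Brennan, R. Durrett, Splitting intervals II: Limit laws for
lengths, Probab. Theory Related Fields 75 (1987) 109--127.
\bibitem{BC} J. Bertoin, M.-E. Caballero, Entrance from $0+$ for increasing
semi-stable Markov processes, Bernoulli 8 (2002) 195--205.
\bibitem{TV} N. T. Thao, M. Vetterli, Lower bound on the mean-squared error in
oversampled quantization of periodic signals using vector quantization analysis,
IEEE Trans. Inform. Theory 42 (1996) 469--479.
\bibitem{SB} B. Silverman, T. Brown, Short distances, flat triangles and Poisson
limits, J. Appl. Probab. 15 (1978) 815--825.
\end{thebibliography}

\end{document}
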